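# Naturality of sutured ECH via the overtwisted double

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kutluhan, Sivek and Taubes that sutured embedded contact homology is a natural invariant. We show that any closed contact manifold containing a sutured contact manifold $M$ computes the filtered ECH of $M$, after stretching along $\partial M$. The resulting continuation maps do not change when the closure is deformed. Eliashberg's classification of overtwisted contact structures gives a canonical deformation class of closures on the double of $M$. Different closed manifolds therefore never have to be compared.

## 1. Introduction

Let $(M,\Gamma,\alpha_*)$ be a sutured contact 3-manifold in the sense of Colin, Ghiggini, Honda and Hutchings [CGHH]. Let $\mathcal A$ be the space of contact forms on $M$ that agree with $\alpha_*$ near $\partial M$, and let $\Xi$ be the space of their cooriented kernels. Families in these spaces are smooth and constant near $\partial M$. We omit $\Gamma$ from the notation. Coefficients are $\mathbb Z$ or $\mathbb Z/2$.

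A contact form is *$L$-nondegenerate* if its Reeb orbits of action less than $L$ are nondegenerate and no orbit set has action exactly $L$. At level $L$, "generic" means $ECH^L$-generic [HT, Definition 1.2].

**Theorem A.**

1. If $\alpha\in\mathcal A$ is $L$-nondegenerate, the groups $ECH^L(M,\alpha,J)$, for generic tailored $J$, are canonically isomorphic to a single group $ECH^L(M,\alpha)$.
2. For such levels $L<L'$, the inclusions of complexes induce canonical maps $\iota:ECH^L(M,\alpha)\to ECH^{L'}(M,\alpha)$, which form a directed system.
3. If $\alpha$ is nondegenerate, the direct limit $ECH(M,\alpha)$ is canonically isomorphic to $ECH(M,\alpha,J)$ for every generic tailored $J$.
4. Sutured ECH canonically defines a local system on $\Xi$. Each $\xi$ has a group $ECH(M,\xi)$, canonically isomorphic to $ECH(M,\alpha)$ for each nondegenerate $\alpha\in\mathcal A$ defining $\xi$. Homotopy classes of paths induce isomorphisms, functorially.
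5. Let $\alpha_0,\alpha_1$ be any nondegenerate adapted forms whose kernels are isotopic rel a neighbourhood of the sutured annuli. Then $ECH(M,\alpha_0,J_0)\cong ECH(M,\alpha_1,J_1)$ for all generic tailored $J_0,J_1$.

All these maps preserve the splitting by $H_1(M)$ and the contact class $[\emptyset]$.

Here "canonical" means independent of all auxiliary choices and compatible with isomorphisms of sutured contact manifolds.

### Previous work

Sutured ECH was defined in [CGHH], where its invariance was conjectured. Part 5 was proved independently by Colin, Ghiggini and Honda [CGH1, Theorem 10.2.2] and by Kutluhan and Sivek [KS, Theorem 1.2]. Parts 1–4 are Theorems 1.3 and 1.4 of [KS], and I know of no other proof of them. The later isomorphism with sutured Floer homology [CGH2] gives topological invariance of the isomorphism type over $\mathbb Z/2$, but does not address naturality.

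Both [CGH1] and [KS] embed $M$ in closed manifolds and import the maps of Hutchings and Taubes [HT]. We keep that idea. The closures in [KS] depend on a choice of 1-handles and a gluing diffeomorphism, and the hard step is to remove this dependence. It uses Taubes's long appendix to [KS], which develops Seiberg–Witten theory on the noncompact completion of $M$ and matches its solutions with those on the closures. A stabilization argument for the handles completes their proof.

### What is new

The proof here has three new ingredients.

- **Stretching (§3).** Flowing along a contact vector field makes an arbitrary closure usable. This replaces the handles, gluing maps and solid torus models.
- **A barrier (§3).** Monotonicity and the maximum principle confine holomorphic curves, with no compactness argument.
- **A canonical closure (§5).** The double of $M$ has a canonical deformation class of contact structures that are overtwisted outside $M$. This replaces the appendix and the stabilization argument. The splitting by $H_1(M)$ comes for free, because the double retracts onto $M$.

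The substantial inputs are Eliashberg's theorem and the theory of ECH for closed manifolds. Over $\mathbb Z$ we use the latter in the same form as [KS]; see §2. No result of [KS] or [CGH1] about sutured manifolds is used.

The proof of Theorem A ends in §6. In §7, which is not needed for it, we show that over $\mathbb Z/2$ every closure gives the same maps as the double. We do not claim this additional comparison over $\mathbb Z$.

## 2. The closed theory

Let $Y$ be a closed oriented 3-manifold. It may be disconnected [HT, Remarks 1.4 and 1.12]. We use the following results of [HT], all natural under diffeomorphisms.

**(H1)** [Theorem 1.3.] For $L$-nondegenerate $\lambda$, the groups $ECH^L(Y,\lambda,J)$ with $J$ generic are canonically identified with one group $ECH^L(Y,\lambda)$. This is compatible with the inclusion maps $\iota$, with simultaneous scaling of $\lambda$ and $L$, and with the splitting by $H_1(Y)$.

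**(H2)** [Theorem 1.9, Remarks 1.10–1.11, Corollary 5.8.] An exact symplectic cobordism induces a map on $ECH^L$ from its positive end to its negative end. These maps are invariant under homotopy of exact cobordisms, respect composition, commute with inclusion and scaling, and preserve $[\emptyset]$. For cobordisms $[0,1]\times Y$ they preserve the splitting by $H_1(Y)$. A piece of a symplectization induces scaling followed by inclusion. It suffices that the ends be $L$-nondegenerate (see also [CGH1, §3.1]).

**(H3)** [Lemmas 3.4(a,b) and 5.6.] A path $\lambda_\sigma$ of $L$-nondegenerate forms induces an isomorphism
$$T:ECH^L(Y,\lambda_0)\to ECH^L(Y,\lambda_1).$$
It respects concatenation and is invariant under homotopy through such paths. If $\lambda_\sigma=f_\sigma\lambda_0$ with $\partial_\sigma f_\sigma<0$, then $T$ is the map of the cobordism $([0,1]\times Y,\lambda_\sigma)$.

**(H4)** [Lemmas 3.4(d), 3.6 and 3.7.] The map $T$ is induced by the obvious bijection of generators along two kinds of paths $(\lambda_\sigma,J_\sigma)$: paths of generic $L$-flat pairs, and flattening paths.

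Here *$L$-flat* is Taubes's normal form near the orbits of action less than $L$. A *flattening path* (a "preferred homotopy" in [HT]) deforms a generic pair to an $L$-flat one through generic pairs, keeping these orbits and their actions fixed. It is given by a local construction in arbitrarily small neighbourhoods of the orbits [Ta, I, Appendix]. Both notions are invariant under scaling.

**Coefficients.** The paper [HT] is written over $\mathbb Z/2$. Over $\mathbb Z$ we use (H1)–(H4) only for cobordisms diffeomorphic to $[0,1]\times Y$. This is the same integral input as in [KS, Remark 1.5], and it rests on two facts.

First, the identification with filtered Seiberg–Witten cohomology works over $\mathbb Z$, and so do (H1), (H4) and the maps $T$; see [HT, Remark 1.4] and [Ta, III]. Second, the cobordism maps and their chain homotopies are restrictions of those of [KM], which are integral once a homology orientation is chosen. The estimates in [HT] that allow this restriction do not involve the coefficients.

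The homology orientation amounts to an overall sign. We fix it by requiring $\emptyset\mapsto\emptyset$ at levels below the shortest period. No signed count of holomorphic curves in a cobordism is used.

### Continuation maps

Define the *length* of a path of contact forms $\lambda_\sigma$, with Reeb fields $R_\sigma$, by
$$\ell=\int_0^1\max|\dot\lambda_\sigma(R_\sigma)|\,d\sigma .$$

**Lemma 1.** Suppose $L_1>e^\ell L_0$ and $\lambda_i$ is $L_i$-nondegenerate for $i=0,1$. Then the path induces a map
$$\Phi:ECH^{L_0}(Y,\lambda_0)\to ECH^{L_1}(Y,\lambda_1).$$
These maps commute with $\iota$, equal $\iota$ for constant paths, respect concatenation, and preserve $[\emptyset]$ and the splitting by $H_1(Y)$. They are invariant under homotopy rel endpoints through paths of length less than $\log(L_1/L_0)$.

*Proof.* Reparametrize the path to be constant near its ends. Join $L_0$ to $L_1$ by levels $L_\sigma$ with
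$$\dot L_\sigma/L_\sigma>\max|\dot\lambda_\sigma(R_\sigma)|. \tag{1}$$
The forms $\mu_\sigma=\lambda_\sigma/L_\sigma$ define a 1-form $\mu$ on $[0,1]\times Y$ with
$$(d\mu)^2=2\big(\dot\lambda_\sigma(R_\sigma)-\dot L_\sigma/L_\sigma\big)\,d\sigma\wedge\mu_\sigma\wedge d\mu_\sigma .$$
So $\mu$ defines an exact cobordism with positive end $\mu_0$ and negative end $\mu_1$. Let $\Phi$ be its map at level $1$, composed with scaling at both ends. Condition (1) is convex in $\log L_\sigma$, so the levels are unique up to homotopy and can be chosen in families. Everything now follows from (H2). ∎

The actions of orbit sets form a closed subset of $\mathbb R$. So for an $L$-nondegenerate form there is a $\delta>0$ such that no action lies in $[L,e^\delta L]$. We call such a $\delta$ a *gap at $L$*. The inclusion from level $L$ to level $e^\delta L$ is then the identity of complexes.

## 3. Any closure computes sutured ECH

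### The completion

We recall the completion $M^*$ from [CGHH], rescaling the coordinate $t$ so that the Reeb field outside $M$ is $\partial_t$. Let $S_\pm$ be the Liouville completions of $R_\pm(\Gamma)$. They have no compact components. Their Liouville forms $\beta_\pm$ equal $e^\tau d\theta$ on the ends $[0,\infty)_\tau\times\Gamma$. For a constant $c>0$,
$$M^*\setminus\operatorname{int}M=\big(\{t\ge c\}\times S_+\big)\cup\big(\{t\le -c\}\times S_-\big)\cup\big(\mathbb R_t\times[0,\infty)_\tau\times\Gamma\big).$$
Every $\alpha\in\mathcal A$ extends over this set as $dt+\beta_\pm$. All closed Reeb orbits therefore lie in $\operatorname{int}M$.

A *tailored* $J$ is an admissible almost complex structure on $\mathbb R_s\times M^*$ with the following form near $M^*\setminus\operatorname{int}M$. On $\ker\alpha$ it is the lift of complex structures $j_\pm$ on $S_\pm$, and $j_\pm\partial_\tau=k\,\partial_\theta$ on the ends. In [CGHH] one has $k=1$. We allow any constant $k>0$, so that the notion is invariant under scaling $\alpha$.

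Let $Z_\pm$ be the Liouville field of $\beta_\pm$, and put
$$V=t\,\partial_t+Z_\pm \qquad\text{on } M^*\setminus\operatorname{int}M .$$
Then $\mathcal L_V\alpha=\alpha$, and $V$ points out of $M$ along every face. For $u\ge0$, its time-$u$ flow carries $\partial M$ to the boundary of
$$M_u=M\cup\{|t|\le ce^u,\ \tau\le u\}.$$
Here and below, a condition such as $\tau\le u$ includes all points over $R_\pm(\Gamma)$.

### A barrier

Curves are parametrized by punctured compact Riemann surfaces, and every component has at least one end. The last condition is automatic for nonconstant components in an exact symplectic manifold.

**Lemma 2.** Given $E>0$ and $j_\pm$, the following holds for all sufficiently large $v$ and all tailored $J$ lifting $j_\pm$. Let $C$ be a holomorphic curve in an almost complex 4-manifold containing $(\mathbb R\times M_v,J)$, with all ends asymptotic to Reeb orbits in $M$. Suppose that $C'=C\cap(\mathbb R\times M_v)$ satisfies
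$$\int_{C'}d\alpha\le E,\qquad \int_{C'\cap\{|s-s_0|\le r\}}ds\wedge\alpha\le 2rE\quad(s_0\in\mathbb R,\ r\ge1). \tag{2}$$
Then $C\subset\mathbb R\times\operatorname{int}M_v$.

*Proof.* We construct a side wall and two lids that $C$ cannot meet.

*The wall.* Extend the formulas for $\alpha$ and $J$ on $\{\tau\ge0\}$ to the model $\mathbb R_s\times\mathbb R_t\times\mathbb R_\tau\times\Gamma$, and let $B=\{|s|,|t|,|\tau|<1\}$. By the monotonicity lemma there is $\hbar>0$ such that every nonconstant proper holomorphic curve in $B$ meeting $\{s=t=\tau=0\}$ has
$$\int(ds\wedge\alpha+d\alpha)\ge\hbar .$$
The map
$$G(s,t,\tau,\theta)=(s_0+e^as,\ t_0+e^at,\ a+\tau,\ \theta)$$
is holomorphic and multiplies both $ds$ and $\alpha$ by $e^a$. Suppose that $a\ge1$, that $G(B)\subset\mathbb R\times M_v$, and that $C$ meets $\{(s,t,\tau)=(s_0,t_0,a)\}$. Applying the area bound to $G^{-1}(C)$ and using (2) gives
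$$\hbar\le e^{-2a}\cdot2e^aE+e^{-a}E=3e^{-a}E .$$
Fix $a\ge1$ so large that this is false. Then for any given $t_1$, the curve $C$ misses $\{\tau=a,\ |t|\le t_1\}$ as soon as $v>a+1$ and $ce^v>t_1+e^a$.

*The lids.* Over $\{\pm t>c\}\times S_\pm$, the $(1,0)$-forms are spanned by $ds+i\alpha$ and the $(1,0)$-forms of $S_\pm$. On an open Riemann surface the $\bar\partial$-equation is always solvable [Fo, Theorem 25.6]. Choose $\phi_\pm:S_\pm\to\mathbb C$ with $\bar\partial\phi_\pm=i\beta_\pm^{0,1}$, and put
$$w_\pm=s+it+\phi_\pm .$$
Then $dw_\pm=(ds+i\alpha)+(d\phi_\pm-i\beta_\pm)$ has type $(1,0)$, so $w_\pm$ is holomorphic.

Let $m$ bound $|\operatorname{Im}\phi_\pm|$ on $\{\tau\le a\}$. Put $b=c+m+2$ and $t_1=b+m+2$, and take $v$ as above. The closures of the sets
$$P_\pm=\{\tau<a,\ |\operatorname{Im}w_\pm\mp b|<\pi/2\}$$
lie in $\{c<\pm t<t_1\}$. The part of $C$ in $P_\pm$ is relatively compact in $C$, because the ends of $C$ lie over $M$. On this part, $\operatorname{Re}\exp(w_\pm\mp ib)$ is harmonic and positive. It vanishes on the frontier, because $C$ misses the wall. Since $C$ has no closed component, the maximum principle shows that $C$ misses $P_\pm$.

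The wall and the two lids $\{\tau\le a,\ \operatorname{Im}w_\pm=\pm b\}$ enclose a region that contains $\mathbb R\times M$ and lies in $\mathbb R\times\operatorname{int}M_v$. Each component of $C$ has an end in this region and cannot leave it. ∎

In a symplectization $\mathbb R\times(Y,\lambda)$, condition (2) holds whenever the positive ends of $C$ have total action at most $E$. Indeed, $d\lambda$ and $ds\wedge\lambda$ are nonnegative on $C$, and Stokes's theorem bounds both $\int_Cd\lambda$ and the $\lambda$-length of each regular level $C\cap\{s=s_0\}$ by $E$.

### Stretching

A *closure* is a pair $(Y,\eta)$. Here $Y$ is a closed oriented 3-manifold containing a neighbourhood of $M_2\subset M^*$, and $\eta$ is a positive contact form on $Y\setminus\operatorname{int}M$ that agrees with $\alpha_*$ near $M_2\setminus\operatorname{int}M$.

Fix once and for all a cutoff function $\chi$ of $(t/c,\tau)$ that is $0$ near $M$ and $1$ outside $M_1$. Let $\psi_u$ be the flow of $\chi V$ on $M^*$. For $u\geq 0$, it fixes $M$, maps $M_1$ onto $M_{u+1}$, and satisfies $\psi_u^*\alpha=e^u\alpha$ outside $M_1$. So for $\alpha\in\mathcal A$ we get a contact form on $Y$:
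$$\lambda(\alpha,\eta,u)=\begin{cases}\psi_u^*\alpha&\text{on }M_2,\\ e^u\eta&\text{on }Y\setminus M_1.\end{cases}$$
It equals $\alpha$ on $M$ and is independent of $\alpha$ outside $M$. An *extension* of a tailored $J$ is any admissible $\tilde J$ for this form that equals $\psi_u^*J$ over $M_1$. Extensions form a contractible space.

Let $\epsilon(\eta)$ be the infimum of the $\eta$-lengths of closed Reeb orbits in $Y\setminus\operatorname{int}M_1$ and of Reeb arcs running between $\partial M_1$ and $\partial M_2$. It is positive, uniformly over compact families of $\eta$.

Call $(\eta,u)$ *large* for $(E,J)$ if Lemma 2 holds with $v=u$ and $e^u\epsilon(\eta)>E$. This condition involves $J$ only through $j_\pm$ and does not involve $\alpha$. It persists when $u$ increases or $E$ decreases. Over any compact family of $\eta$, it holds for all sufficiently large $u$.

**Proposition 3.** Let $(\eta,u)$ be large for $(E,J)$, put $\lambda=\lambda(\alpha,\eta,u)$, and let $\tilde J$ be any extension of $J$. Then $(M^*,\alpha,J)$ and $(Y,\lambda,\tilde J)$ have the same orbit sets of action at most $E$, and the same holomorphic curves between them. Consequently, for $L\le E$, one pair is $L$-nondegenerate and generic if and only if the other is, and then
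$$ECC^L(M,\alpha,J)=ECC^L(Y,\lambda,\tilde J).$$

*Proof.* Since $(M_2,\lambda)\cong(M_{u+2},\alpha)$, a closed orbit not contained in $M$ is not contained in $M_2$. So it either avoids $M_1$ or contains an arc between $\partial M_1$ and $\partial M_2$. In both cases its action is at least $e^u\epsilon(\eta)>E$.

Both symplectizations contain $(\mathbb R\times M_{u+1},J)$, and by Lemma 2 all the curves in question lie in the interior of this common part. The ECH index, the genericity conditions and the coherent orientations [HT′, §9] depend only on neighbourhoods of the orbits and curves. So they agree on the two sides. ∎

Together with (H1), this gives isomorphisms
$$I_J:ECH^L(M,\alpha,J)\to ECH^L(Y,\lambda(\alpha,\eta,u))$$
that commute with $\iota$.

## 4. Deforming the closure

**Lemma 4.** Let $\alpha$ be $L$-nondegenerate, let $J$ be generic, and let $\delta$ be a gap at $L$ with $e^\delta L\le E$. Let $(\eta_\rho,u_\rho)$, $\rho\in[0,1]$, be a path of pairs that are large for $(E,J)$. Suppose that $\lambda_\rho=\lambda(\alpha,\eta_\rho,u_\rho)$ has length less than $\delta$. Then its continuation map from level $L$ to level $e^\delta L$ satisfies
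$$\Phi\circ I_J^0=\iota\circ I_J^1 ,$$
where $I^0_J$ and $I^1_J$ are defined using any extensions of $J$ at the two ends.

*Proof.* We use the flattening argument of [KS, §3]. Join the given extensions by a path of extensions $\tilde J_\rho$. Choose levels $L_\rho$ from $L$ to $e^\delta L$ as in (1). By Proposition 3 and the choice of $\delta$, each form $\mu_\rho=\lambda_\rho/L_\rho$ is $1$-nondegenerate.

Pull the family back by its Gray isotopy. This isotopy is the identity on $M$, and it replaces the cobordism by an isomorphic one. Now $\mu_\rho=f_\rho\mu_0$, and $\partial_\rho f_\rho<0$ by (1). By (H3), $\Phi$ is, up to scaling, the map $T$ of the path $\mu_\rho$.

Flatten the pair $(\alpha,J)$ inside $\operatorname{int}M$, and make the same modification for every $\rho$. This gives a square of pairs, all $1$-nondegenerate and generic by Proposition 3. One side of the square is our path. The other three sides are a flattening path, a path of generic flat pairs, and a reversed flattening path. By (H3) and (H4), $T$ is induced by $\Theta\mapsto\Theta$. ∎

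Taking a constant path shows that $I_J$ does not depend on the extension.

A closure and a large $u$ now define two kinds of maps. For generic tailored $J,J'$, put
$$\Psi_{J,J'}=I_{J'}^{-1}I_J:\ ECH^L(M,\alpha,J)\to ECH^L(M,\alpha,J').$$
For a path $\alpha_\sigma$ in $\mathcal A$ of length $\ell$, the path $\lambda(\alpha_\sigma,\eta,u)$ also has length $\ell$. If $L'>e^\ell L$, with $\alpha_0$ being $L$-nondegenerate and $\alpha_1$ being $L'$-nondegenerate, put
$$F^{L,L'}=I_{J_1}^{-1}\,\Phi\, I_{J_0}:\ ECH^L(M,\alpha_0,J_0)\to ECH^{L'}(M,\alpha_1,J_1).$$
In each case we require $(\eta,u)$ to be large for both almost complex structures and for some $E$ exceeding the levels involved.

**Proposition 5.** The maps $\Psi_{J,J'}$ and $F^{L,L'}$ do not depend on $u$, and do not change when $\eta$ is deformed through closures.

*Proof.* Let $(\eta_0,u_0)$ and $(\eta_1,u_1)$ be large, with $\eta_0$ and $\eta_1$ joined by a path. We join the two pairs through large pairs by increasing $u$, moving $\eta$, and decreasing $u$.

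Choose a small $\delta$ that is a gap at each level involved and keeps $e^\delta$ times each level below $E$. After subdividing, we may assume that $\lambda(\alpha,\eta_\rho,u_\rho)$ has length $\ell'<\delta$. This length is independent of $\alpha$.

By Lemma 4, $I_J^1(I_J^0)^{-1}=\iota^{-1}\Phi$. The right side does not depend on $J$, so $\Psi_{J,J'}$ is the same at both ends.

For $F$, consider the square of forms $\lambda(\alpha_\sigma,\eta_\rho,u_\rho)$. On $M$ it depends only on $\sigma$, and outside $M$ only on $\rho$. Hence any path from $(0,0)$ to $(1,1)$ that is nondecreasing in both coordinates has length at most
$$\ell+\ell'<\log(e^\delta L'/L).$$
By Lemma 1, the two routes along the edges give the same map from level $L$ to level $e^\delta L'$. By Lemma 4, the edges in the $\rho$ direction give $\iota$. Writing $F_\rho$ for the map defined by $(\eta_\rho,u_\rho)$, we obtain
$$\iota\,F_0^{L,L'}=F_1^{e^\delta L,\,e^\delta L'}\,\iota=\iota\,F_1^{L,L'} .$$
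The inclusion from level $L'$ to level $e^\delta L'$ is an isomorphism, so $F_0^{L,L'}=F_1^{L,L'}$. ∎

## 5. The canonical closure

We use the relative form of Eliashberg's theorem ([El]; see [BEM, Theorems 1.1 and 1.2]).

> Let $K$ be a closed subset of a closed connected oriented 3-manifold, with nonempty connected complement. Every cooriented plane field that is a positive contact structure near $K$ is homotopic rel $K$ to a positive contact structure that is overtwisted outside $K$. Any two such contact structures in the same homotopy class rel $K$ are joined by a path of such contact structures, fixed near $K$.

Let $N$ be $M_3$ with its corners rounded, by a fixed formula in $(t/c,\tau)$, so that $V$ is transverse to $\partial N$. Let
$$Y=N\cup_{\partial N}\overline N$$
be its double, smoothed using the collar given by $V$. Closed components of $M$, if any, are not doubled. The fold map $\pi:Y\to N$ is a retraction, so
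$$H_1(M)\to H_1(Y)\ \text{ is injective.} \tag{3}$$

There is a continuous bundle isomorphism $A:TY\to\pi^*TN$ that is canonical up to homotopy rel $N$. Take the identity over $N$, and take $-d\pi$ over $\overline N$ away from the collar. On the collar in $\overline N$, in the splitting $T\partial N\oplus\mathbb R$, the map $-d\pi$ is $(-1)\oplus1$. We join it to the identity by rotating the oriented plane bundle $T\partial N$ through a positive half-turn. The only choices are a metric on $\partial N$ and an angle function, and both range over convex sets.

For $\alpha\in\mathcal A$, the 1-form $\alpha\circ A$ on $Y$ is nowhere zero and equals $\alpha$ on $N$. Let $\mathcal E(\alpha)$ be the set of $\eta$ such that:

- $(Y,\eta)$ is a closure;
- $\ker\eta$ is overtwisted on each component of $Y\setminus M_2$;
- $\alpha\cup\eta$ is homotopic to $\alpha\circ A$ rel $M_2$ through nowhere-zero 1-forms.

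**Lemma 6.** The set $\mathcal E(\alpha)$ is nonempty and path connected. It depends only on the path component of $\alpha$ in $\mathcal A$.

*Proof.* Apply Eliashberg's theorem to each component of $Y$, with $K$ the part of $M_2$ in that component. Since the defining forms of a cooriented plane field form a convex set, this proves the first statement. A path $\alpha_\sigma$ in $\mathcal A$ gives a homotopy $\alpha_\sigma\circ A$ on $Y\setminus\operatorname{int}M$ that is constant near $M_2\setminus\operatorname{int}M$. This proves the second. ∎

## 6. Proof of Theorem A

Define $\Psi_{J,J'}$ and $F^{L,L'}$ using any $\eta\in\mathcal E(\alpha)$ and any large $u$. By Proposition 5 and Lemma 6, these maps are independent of all choices. An isomorphism of sutured contact manifolds extends to the completions and the doubles, and it preserves $\chi V$ and $\mathcal E$. So the maps are compatible with such isomorphisms.

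The maps preserve $[\emptyset]$ and the splitting by $H_1(Y)$. By (3), they preserve the splitting by $H_1(M)$.

Each identity below involves finitely many levels and almost complex structures, and forms in a single component of $\mathcal A$. It can therefore be checked using one pair $(\eta,u)$ that is large for all of them.

**Parts 1–3.** With a common pair $(\eta,u)$, the definition gives $\Psi_{J,J}=\mathrm{id}$ and $\Psi_{J',J''}\Psi_{J,J'}=\Psi_{J,J''}$. This transitive system defines $ECH^L(M,\alpha)$. The maps $\Psi$ commute with $\iota$ because the maps $I_J$ do, which proves part 2. Part 3 follows because homology commutes with direct limits.

**Part 4.** Let $\alpha_\sigma$ be a path in $\mathcal A$ with nondegenerate endpoints. The maps $F^{L,L'}$ commute with the maps $\Psi$ by definition, and with $\iota$ by Lemma 1. In the limit they give a map
$$F:ECH(M,\alpha_0)\to ECH(M,\alpha_1).$$
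By Lemma 1, $F$ is the identity for a constant path and respects concatenation. The paths in a homotopy rel endpoints have bounded length, so Lemma 1, applied with $L'/L$ large, shows that $F$ is homotopy invariant. In particular, the reversed path induces the inverse of $F$.

For $\xi\in\Xi$, the forms in $\mathcal A$ defining $\xi$ form a convex set. It contains nondegenerate forms, by the usual perturbation argument, since closed orbits avoid a collar of $\partial M$. Linear paths between these forms give a transitive system of isomorphisms, which defines $ECH(M,\xi)$.

By the same convexity, a path in $\Xi$ lifts to $\mathcal A$ with any prescribed endpoints, and homotopic paths have homotopic lifts. Hence the maps $F$ define a functor on the fundamental groupoid of $\Xi$.

**Part 5.** We reduce to part 4 by Moser's method. Pull back $(\alpha_1,J_1)$ by the isotopy, so that the two forms have the same kernel. Near the sutured annuli their standard forms then differ by a constant factor, which we remove by scaling. The linear path $\alpha_\sigma$ consists of adapted contact forms, because positivity of $d\alpha_\sigma$ on $R_\pm(\Gamma)$ is a convex condition.

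After an isotopy matching the Reeb collars of $R_\pm(\Gamma)$, these forms extend to one manifold $M^*$. Outside $M$ we have $\alpha_\sigma=dt+\beta_\sigma$, with $\dot\beta_\sigma$ supported in $\operatorname{int}R_\pm(\Gamma)$. Define $X_\sigma$ on $S_\pm$ by $d\beta_\sigma(X_\sigma,\cdot)=-\dot\beta_\sigma$, and put
$$\tilde X_\sigma=X_\sigma-\beta_\sigma(X_\sigma)\,\partial_t .$$
Then $\dot\alpha_\sigma+\mathcal L_{\tilde X_\sigma}\alpha_\sigma=0$ outside $M$. Let $g_\sigma$ be the flow of $\chi\tilde X_\sigma$. It changes $t$ by a bounded amount and is the identity on $\{\tau\ge0\}$. So outside a compact set it commutes with translation in $t$ and satisfies $g_\sigma^*\alpha_\sigma=\alpha_0$.

For large $v$, therefore, $g_\sigma^*\alpha_\sigma$ is a path of forms on the sutured manifold $M_v$ that is constant near the boundary. The structures $J_0$ and $g_1^*J_1$ are tailored to its endpoints, and the complexes there are those of $(\alpha_0,J_0)$ and $(\alpha_1,J_1)$. Parts 3 and 4 for $M_v$ give the isomorphism. It respects $H_1(M)$ because $g_1$ is isotopic to the identity. ∎

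## 7. Complement: all closures agree mod 2

The double was used only to single out a deformation class of closures. The following result is the analogue, for arbitrary closures, of the independence of embedding data in [KS]. The idea of comparing closures by surgery cobordisms comes from the work of Baldwin and Sivek on sutured monopole homology [BS].

**Theorem B.** Over $\mathbb Z/2$, the maps $\Psi_{J,J'}$ and $F^{L,L'}$ are the same for all closures.

We use one more fact about closed manifolds: the holomorphic curves axiom [HT, Theorem 1.9] with the index refinement of [Cr, Theorem 5.1], as stated in [CGH1, Theorem 3.1.2]. It says that a cobordism map is induced by a chain map with two properties. A coefficient vanishes unless there is a broken holomorphic curve of ECH index $0$ between the two generators. It equals $1$ if the only broken curve between them is a union of covers of product cylinders.

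*Proof. Step 1: attaching a handle does not change the maps.* Attach a Weinstein 1- or 2-handle, away from $M_2$, to the top of $([0,\delta]\times Y,\ e^s(\alpha\cup\eta))$. The new top is $(Y',e^\delta(\alpha\cup\eta'))$ for a closure $(Y',\eta')$. We take $\delta$ to be a gap at the levels involved.

Stretch this cobordism by using the Liouville form $e^s\psi_u^*\alpha$ over $M_2$, and $e^u$ times the old form elsewhere. By (H2), we get a map
$$H:ECH^L(Y',\lambda(\alpha,\eta',u))\to ECH^{e^\delta L}(Y,\lambda(\alpha,\eta,u)).$$
Given a generic tailored $J$, choose the almost complex structure on the completed cobordism so that it contains $(\mathbb R\times M_{u+1},J)$, after reparametrizing $s$.

For large $u$, every level of a broken curve between generators has its ends in $M$. By Stokes's theorem it satisfies (2) with $E=2e^\delta L$; the factor $2$ allows for the compact part of the cobordism. By Lemma 2, every level lies in $\mathbb R\times M_u$, so it is a curve for the $\mathbb R$-invariant generic structure $J$.

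Such a broken curve is a union of trivial cylinders if its ECH index is zero [Hu, Proposition 3.7], or if its two ends have equal action. Hence $H$ is induced by $\Theta\mapsto\Theta$, for every $\alpha$ and $J$ under consideration. This is the conclusion of Lemma 4.

Moreover, $H$ commutes with continuation along a path $\alpha_\sigma$. In the two composite cobordisms, the handle and the variation of $\alpha_\sigma$ occur in opposite vertical order. One is outside $M$ and the other is inside $M$, so sliding them past each other is a homotopy of exact cobordisms. The proof of Proposition 5 now applies with $H$ in place of the edges in the $\rho$ direction.

*Step 2: any two closures are related by such attachments, their inverses, and deformation.* Let $W,W'$ be the exteriors of a small smooth neighbourhood of $M_2$ in two closures. Using 1-handles, make both connected. Then $W'$ is obtained from $W$, rel boundary, by surgery on a framed link [Ro].

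Make the link Legendrian, and stabilize it until the surgery coefficients are positive relative to the contact framing. By [DG], the surgery can be realized by contact $(\pm1)$-surgeries in a neighbourhood of the link. A contact $(-1)$-surgery is a Weinstein 2-handle attachment, and a contact $(+1)$-surgery is the inverse of one. So we may assume $W=W'$.

Next, Lutz twists in $W$ make the two contact structures overtwisted and homotopic rel boundary as plane fields [Ge, §§4.2–4.3]. A twist along a suitable knot removes the obstruction in $H^2(W,\partial W)\cong H_1(W)$, and twists in a Darboux ball remove the remaining obstruction. Each Lutz twist is a pair of contact $(+1)$-surgeries [DG].

Eliashberg's theorem now joins the two closures by a path, and Proposition 5 finishes the proof. ∎
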